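\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A short proof of monotonicity in the game of arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of arboricity, Maker and Breaker take turns to colour the edges of a graph without creating a monochromatic cycle, and Maker wins if every edge receives a colour.
Hollom proved that an extra colour never hurts Maker, using an induction which compares the monochromatic components in two parallel games.
We show that this induction and its case analysis can be replaced by looking at a single cut.
The resulting proof takes two paragraphs, and applies to all matroids.

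We also give a simpler construction for Hollom's theorem that the ordered vertex colouring game is not monotone.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

In a Maker-Breaker colouring game, two players alternately colour the vertices or the edges of a finite graph from a fixed palette, with Maker moving first.
A rule specifies which moves are \emph{legal}, and an uncoloured vertex or edge with no legal colour is \emph{unplayable}.
Breaker wins if anything ever becomes unplayable; otherwise the colouring is completed and Maker wins.

Requiring adjacent vertices to have distinct colours gives the \emph{vertex colouring game}, due to Brams (see \cite{gardner}) and independently to Bodlaender \cite{bodlaender}.
Enlarging the palette gives new options to both players, which led Zhu to the following question.

\begin{question}[\cite{zhu}]
\label{question:zhu}
In the vertex colouring game on a given graph, does a win for Maker with $k$ colours imply a win for Maker with $k+1$?
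\end{question}

Bartnicki, Grytczuk, and Kierstead \cite{bgk} asked the same about their \emph{game of arboricity}, in which edges are coloured and a move is legal if it creates no monochromatic cycle.
They settled the case of 2-degenerate graphs, and Hollom \cite{hollom} settled the general case.
The purpose of this note is to simplify the proof of Hollom's theorem, which we state for any number of extra colours.

\begin{theorem}[Hollom {\cite[Theorem 1.3]{hollom}}]
\label{thm:arboricity}
Let $G$ be a graph and let $l>k$.
If Maker has a winning strategy for the game of arboricity on $G$ with $k$ colours, then Maker has one with $l$ colours.
\end{theorem}

The only earlier proof we know of is that of \cite{hollom}.
It is an imagination strategy in the sense of Bre\v{s}ar, Klav\v{z}ar, and Rall \cite{bkr}: Breaker runs a second game in private, and copies moves between the two, changing colours when necessary.
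The work lies in an invariant, which says that for each of the first $k$ colours, the components in one game refine those in the other.
This is proved by induction on the moves, with three cases according to how a move is copied.
Determinacy then turns the resulting statement about Breaker into one about Maker.

We keep Hollom's rule for copying moves, but give it to Maker, whose winning strategy is thus built directly.
The new step is to describe legal moves by cuts rather than by components.
Components change as play goes on, and so must be tracked.
By contrast, a cut which avoids a colour now has avoided it all along, so one cut accounts for the whole history of the game at once.
The invariant, its induction, and its cases are then no longer needed.

Hollom also considered the \emph{ordered vertex colouring game}, in which the vertices must be coloured in a given order, so that the players choose only the colours.
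In Section~\ref{sec:ordered} we give a short proof that this game is not monotone.

\begin{theorem}[Hollom {\cite[Theorem 1.4]{hollom}}]
\label{thm:ordered}
For all integers $l>k\geq 2$, there is an ordered graph on which the ordered vertex colouring game is won by Maker with $k$ colours and by Breaker with $l$ colours.
\end{theorem}

The proof in \cite{hollom} analyses a strategy for each player when $k=3$, and then modifies the graph to reach $k>3$.
Ours treats every $k\geq 2$ at once, and neither player has to respond to the other.
The case $k=1$ must be excluded, as Maker wins with one colour only on edgeless graphs.


\section{The game of arboricity}
\label{sec:arboricity}

Write $[k]=\{1,\dots,k\}$.
A \emph{cut} is the set of all edges between some set $S$ of vertices and its complement.
For an uncoloured edge $e$ and a colour $c$ in the palette,
\begin{equation}
\tag{$*$}\label{eq:cut}
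\text{$c$ is legal for $e$}
\iff
\text{$e$ lies in a cut with no edge of colour $c$.}
\end{equation}
Indeed, if $c$ is legal, take $S$ to be the set of vertices reachable from one end of $e$ along edges of colour $c$.
Conversely, a cycle which crosses a cut at $e$ must cross it again.

\begin{proof}[Proof of Theorem~\ref{thm:arboricity}]
Maker follows a winning strategy in an imagined game on $G$ with palette $[k]$, and repeats each of their own moves in the real game, which has palette $[l]$.
When Breaker colours an edge, Maker enters this as Breaker's move in the imagined game, in the same colour if that colour is available and legal there, and in any legal colour otherwise.
Since Maker's strategy is winning, every uncoloured edge always has a legal colour in the imagined game.

It suffices to show that, between turns, every move which is legal in the imagined game is legal in the real game, for then Maker's moves can always be repeated and no edge becomes unplayable.
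So suppose that $c\in[k]$ is legal for $e$ in the imagined game, and take a cut $D\ni e$ with no edge of imagined colour $c$.
Colours are never erased, so by \eqref{eq:cut} the imagined game has allowed $c$ on every uncoloured edge of $D$ since play began.
Any edge of $D$ given colour $c$ in the real game would therefore have been given colour $c$ in the imagined game too.
Hence $D$ has no edge of real colour $c$, and by \eqref{eq:cut} the colour $c$ is legal for $e$ in the real game.
\end{proof}

Note that Maker never uses the extra colours, and that copying never changes which edge is played.
In particular, the same proof works if Breaker starts, or if the edges must be coloured in a given order.

Moreover, the proof uses nothing about cuts beyond \eqref{eq:cut}, so any fixed family of sets satisfying \eqref{eq:cut} can take their place.
This covers the \emph{matroid colouring game}, in which the players colour the elements of a finite matroid and every colour class must remain independent.
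We obtain the following answer to a question of Laso\'n \cite{lason}.
It could also be obtained from Hollom's argument, by replacing components with closures.

\begin{corollary}
\label{cor:matroid}
If Maker wins the colouring game on a matroid with $k$ colours, then Maker wins with $l$ colours for every $l>k$.
\end{corollary}

\begin{proof}
If $I$ is independent and $e\notin I$, then $I\cup\{e\}$ is independent exactly when $e$ is outside the closure of $I$, that is, when some flat contains $I$ but not $e$.
Thus \eqref{eq:cut} holds with the complements of flats as cuts, and the proof above applies.
\end{proof}


\section{The ordered vertex colouring game}
\label{sec:ordered}

We use a power of a path, whose colouring is forced with $k$ colours but flexible with more.
Charpentier, Hocquard, Sopena, and Zhu \cite{chsz} used the forced 2-colouring of a connected bipartite graph in a similar way for the connected colouring game.
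The device of spending Maker's moves on isolated vertices appears in \cite{hollom}.

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Take vertices $v_0<v_1<\dots<v_{kl-1}<z$.
Join $v_i$ to $v_j$ whenever $0<|i-j|<k$, and join $z$ to the $l$ vertices $v_0,v_k,\dots,v_{(l-1)k}$.
Insert a new isolated vertex immediately before each $v_i$ and before $z$.
Maker then plays exactly the isolated vertices.

Suppose that there are $k$ colours.
Each $v_i$ has at most $k-1$ earlier neighbours, and so can be coloured.
The vertices $v_i$ and $v_{i+k}$ are both joined to the whole of the $(k-1)$-clique $\{v_{i+1},\dots,v_{i+k-1}\}$, and so receive the same colour.
Thus only one colour appears on the neighbours of $z$, and as $k\geq 2$, Maker wins.

Now suppose that there are $l$ colours, regarded as residues modulo $l$.
For $0\leq q<l$ and $0\leq r<k$, Breaker gives $v_{qk+r}$ the colour $r-q$.
A later neighbour of this vertex, other than $z$, is either $v_{qk+s}$ with $r<s<k$, or $v_{(q+1)k+s}$ with $0\leq s<r$.
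The two colours differ by $s-r$ or by $r-s+1$ respectively.
This difference lies between $1$ and $k<l$, so all of these moves are legal.
The neighbours of $z$ receive all $l$ colours, and Breaker wins.
\end{proof}


\section{Future work and open problems}
\label{sec:future}

Hollom \cite[Section 5]{hollom} asked which hereditary colouring rules give monotone games.
The proof in Section~\ref{sec:arboricity} covers every rule of the form \eqref{eq:cut}, that is, every game in which a move is legal exactly when it brings a new colour to some member of a fixed family of sets.
(With a single colour, this is the rule of the transversal game; see Bujt\'as, Henning, and Tuza \cite{bht}.)
It would be interesting to find natural monotone games which are not of this form.

Question~\ref{question:zhu} was still reported as open in September 2026 \cite{cnss}, and our argument does not reach it.
A cut which avoids a colour makes that colour legal for all of its uncoloured edges, whereas a closed neighbourhood which avoids a colour guarantees this only for its centre.
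By Theorem~\ref{thm:ordered}, a positive answer would have to use the players' freedom to choose where to play.


\end{document}
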